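\documentclass[a4paper,11pt]{article}
\usepackage[utf8]{inputenc}
\usepackage{amsmath, amsthm, amssymb}
\usepackage[margin=2.6cm]{geometry}
\usepackage{hyperref}

\theoremstyle{definition}
\newtheorem{definition}{Definition}[section]
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}[section]
\newtheorem{lemma}[proposition]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}{Remark}
\numberwithin{equation}{section}

\DeclareMathOperator{\res}{res}
\newcommand{\qsl}{U_q(\widehat{\mathfrak{sl}}_2)}
\newcommand{\ii}{\mathrm{i}}
\newcommand{\no}[1]{\mathopen{:}#1\mathclose{:}}
\newcommand{\np}[1]{\bigl\{#1\bigr\}}

\title{Two Deformed Virasoro Algebras from One Identity\\
for Vertex Operators of $\qsl$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Bershtein and Gonin expressed the currents of the deformed Virasoro algebra and
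of its twisted version through level one vertex operators of $\qsl$. We give a
short proof of both results. The two defining relations are the even and the odd
part of a single identity, which we prove without the $R$-matrix.
\end{abstract}

\section{Introduction}

This note concerns the action of deformed Virasoro algebras on the level one
modules $V(\Lambda_0)$, $V(\Lambda_1)$ of $\qsl$. These modules carry vertex
operators $\Phi_\pm(z)$ of type I and $\Psi^*_\pm(z)$ of type II. Bershtein and
Gonin \cite[Theorems 3 and 4]{BG20} proved that a diagonal combination of the four
products $\Psi^*_\pm(qq_1z)\Phi_\pm(z)$ satisfies the deformed Virasoro relation
of \cite{SKAO} with $q_3=q^2$, and that an antidiagonal combination satisfies the
twisted relation of \cite{JS,Sh}. We give a simpler proof of these statements,
which are Theorems~\ref{th:plain} and~\ref{th:twisted} below.

The proof in \cite{BG20} rests on $R$-matrix relations with delta-function terms
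and on identities at special points, derived separately for $\Phi$ and $\Psi^*$.
It also uses the action of the diagram automorphism on vertex operators, and it
ends with one calculation for each algebra. A related construction for quantum
toroidal $\mathfrak{gl}_1$, valid for all $\widehat{\mathfrak{gl}}_n$, was obtained
in \cite{BG21} from double affine Hecke algebras and a semi-infinite limit.

\paragraph{Our methods.}
We work with a square root $s$ of the spectral parameter. Let $Y_0(s)$, $Y_1(s)$
be the rescaled components of a vertex operator of either type. After division by
a scalar series, the difference $Y_0(s)Y_1(t)-Y_1(s)Y_0(t)$ has one simple pole.
Its numerator is symmetric in $s,t$ and is a scalar on each $V(\Lambda_i)$ at
$s=q^{\pm1}t$ (Proposition~\ref{prop:same}). The product of the two differences,
one for each type, is a determinant-like expression that contains the cross terms
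of \emph{both} currents. It is a symmetric function with two poles and known
residues, so its antisymmetrization can be read off (Proposition~\ref{prop:det}).
Even powers of $t$ give the non-twisted relation and odd powers give the twisted
one. We need neither the $R$-matrix nor the diagram automorphism, and the only
imported fact is the relation \eqref{eq:ef} of $\qsl$.

Several ingredients are borrowed. From \cite[Section 3]{BG20} we keep the use of
$q$-commutators with two consecutive Drinfeld modes, and the cancellation
\eqref{eq:collapse}. That exchange relations become scalar for sums and differences
of components in the principal gradation is used in \cite{FIJKMY} and
\cite[Section 2]{Sh}. Products of a type I and a type II operator go back to Miki
\cite{Miki}. Jimbo and Shiraishi \cite{JS} derived the Virasoro relation from the
symmetry and the poles of a four-point product, for a different current. What we
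add is the factorization \eqref{eq:H} and the separation of the two theorems by
parity.

\paragraph{Plan of the paper.}
Section~\ref{sec:boson} sets up the operators and their products.
Section~\ref{sec:rel} contains the relations for two vertex operators.
In Section~\ref{sec:vir} we state the theorems and prove them together.

\section{Bosonization of level one modules and vertex operators}\label{sec:boson}

Throughout, $q\in\mathbb{C}^\times$ is not a root of unity, $q^{1/2}$ is fixed,
$\ii=\sqrt{-1}$, and $[n]=(q^n-q^{-n})/(q-q^{-1})$. We write
$[A,B]_\lambda=AB-\lambda BA$ and use the Leibniz rule
\begin{equation}\label{eq:leibniz}
[AB,x]_{\lambda\nu}=A\,[B,x]_\nu+\nu\,[A,x]_\lambda\,B.
\end{equation}

\paragraph{Fock modules.}
Let $[a_n,a_m]=\delta_{n+m,0}[2n][n]/n$ for $n,m\neq0$. Put
\[
V_j=\mathbb{C}[a_{-1},a_{-2},\dots]\otimes e^{j\alpha/2},\qquad
V(\Lambda_i)=\bigoplus_{j\equiv i \bmod 2}V_j,\qquad
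V=V(\Lambda_0)\oplus V(\Lambda_1),
\]
and let $\partial$ act on $V_j$ by $j$. The algebra $\qsl$ acts on $V$
(see \cite{FJ} and \cite[Chapter 5]{JM}) through the currents
\[
X^\pm(y)=\sum_m x^\pm_m y^{-m-1}
=\exp\Bigl(\pm\sum_{n>0}\frac{q^{\mp n/2}}{[n]}a_{-n}y^n\Bigr)
 \exp\Bigl(\mp\sum_{n>0}\frac{q^{\mp n/2}}{[n]}a_{n}y^{-n}\Bigr)
 e^{\pm\alpha}y^{\pm\partial}.
\]
In particular,
\begin{equation}\label{eq:ef}
[x_0^+,x_0^-]=[\partial]=\frac{q^\partial-q^{-\partial}}{q-q^{-1}}.
\end{equation}

\paragraph{Vertex operators.}
Define $\phi_0(s)$ (upper signs) and $\psi_0(s)$ (lower signs) as
\[
\exp\Bigl(\pm\sum_{n>0}\frac{q^{\pm n/2}}{[2n]}a_{-n}s^{2n}\Bigr)
\exp\Bigl(\mp\sum_{n>0}\frac{q^{\pm n/2}}{[2n]}a_{n}s^{-2n}\Bigr)
e^{\pm\alpha/2}(\ii s)^{\pm\partial},
\]
and set
\[
\phi_1(s)=s\,[\phi_0(s),x_0^-]_q,\qquad
\psi_1(s)=(qs)^{-1}[\psi_0(s),x_0^+]_q .
\]
For $s=q^{3/2}z^{1/2}$ and $(-q^3z)^{1/2}=\ii s$, the vertex operators of
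\cite[Chapter 6]{JM}, normalized as in \cite{BG20}, are by definition
\begin{equation}\label{eq:dict}
\Phi_-(z)=\phi_0(s),\quad \Phi_+(z)=s^{-1}\phi_1(s),\qquad
\Psi^*_-(z)=\psi_0(s),\quad \Psi^*_+(z)=qs\,\psi_1(s).
\end{equation}
To treat both types at once, we let
\[
(Y_a,X,p,k)\quad\text{stand for either}\quad (\phi_a,X^-,q,0)
\quad\text{or}\quad(\psi_a,X^+,q^{-1},-1),
\]
and write $x_m=\res_y y^mX(y)$.

Normal ordering puts $a_{-n}$ and $e^{\pm\alpha/2}$ to the left of $a_n$ and
$\partial$. A product of exponentials equals its normally ordered form times the
product of pairwise scalar contractions. These are computed from
$e^Ae^B=e^{[A,B]}e^Be^A$ and $\partial e^{\alpha/2}=e^{\alpha/2}(\partial+1)$.
With fractions expanded in non-negative powers of the variable of the right-hand
operator, one gets
\begin{gather}
Y_0(s)X(y)=\frac{\no{Y_0(s)X(y)}}{py-s^2},\qquad
X(y)Y_0(s)=\frac{\no{Y_0(s)X(y)}}{y-ps^2},\label{eq:YX}\\
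X(y_1)X(y_2)=(y_1-y_2)(y_1-p^2y_2)\,\no{X(y_1)X(y_2)}.\label{eq:XX}
\end{gather}
For the pairs $\phi_0,X^+$ and $\psi_0,X^-$ the contraction is $y-s^2$ in both
orders, so
\begin{equation}\label{eq:commute}
[\phi_0(s),x_0^+]=[\psi_0(s),x_0^-]=0 .
\end{equation}
Finally, let
\begin{equation}\label{eq:beta}
\beta(x)=\exp\Bigl(-\sum_{n>0}\frac{x^n}{n(q^n+q^{-n})}\Bigr),
\qquad\text{so that}\qquad \beta(qx)\beta(q^{-1}x)=1-x .
\end{equation}
The contraction of a vertex operator at $s$ with a vertex operator at $t$ on its
right is
\begin{equation}\label{eq:YY}
\ii s\,\beta(pt^2/s^2)\quad\text{for } Y_0Y_0,\qquad\qquad
\bigl(\ii s\,\beta(t^2/s^2)\bigr)^{-1}\quad\text{for }\phi_0\psi_0\text{ and }\psi_0\phi_0 .
\end{equation}

\paragraph{Normalized products.}
Let each $A_i$ be one of $\phi_0,\phi_1,\psi_0,\psi_1$. Denote by
$\np{A_1(s_1)\cdots A_n(s_n)}$ the ordinary product divided by the contractions
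\eqref{eq:YY} of all pairs, computed as if every index were $0$. The braces are
extended to sums by linearity. When all indices are $0$, they give the normally
ordered product.

Grade $V$ by $\deg a_{-n}=n$, $\deg e^{j\alpha/2}=j^2/4$. The degrees are
non-negative and the graded pieces are finite-dimensional. The mode $x_m^\pm$ has
degree $-m$, and the coefficient of $s^m$ in $A_i(s)$ has degree
$m/2+\mathrm{const}$. Hence every matrix element of a normalized product between
homogeneous vectors is a Laurent monomial times a power series in
$s_2/s_1,\dots,s_n/s_{n-1}$. In particular, it is homogeneous and the exponents of
the last variable are bounded below.

Call a series \emph{regular} if all such matrix elements are Laurent polynomials.
Normally ordered products are regular, and they stay regular when multiplied by
modes $x_m^\pm$ on either side. Note also that the contractions of two neighbouring
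factors with the other factors do not depend on the order of the two neighbours.
Therefore an exchange relation for normalized products of two operators remains
true inside a longer normalized product.

\section{Relations for vertex operators}\label{sec:rel}

\subsection{Operators of the same type}

\begin{lemma}\label{lem:one}
We have
\[
[Y_0(s),x_k]_p=s^{-1}Y_1(s),\qquad
[Y_0(s),x_{k+1}]_{p^{-1}}=p^{-1}s\,Y_1(s),\qquad
[Y_1(s),x_k]_{p^{-1}}=0 .
\]
\end{lemma}

\begin{proof}
By \eqref{eq:YX}, $(py-s^2)Y_0(s)X(y)=(y-ps^2)X(y)Y_0(s)$. Applying $\res_y y^k$
shows that the first two formulas are equivalent. The first defines $\phi_1$ and
the second defines $\psi_1$.

For the third, let $r_i=(py_i-s^2)^{-1}$ and $l_i=(y_i-ps^2)^{-1}$, expanded as in
\eqref{eq:YX}. By \eqref{eq:YX} and \eqref{eq:XX},
\[
Y_0x_k^2-[2]x_kY_0x_k+x_k^2Y_0
=\res_{y_1}\res_{y_2}(y_1y_2)^k(y_1-y_2)\,g\;\no{Y_0X(y_1)X(y_2)},
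\]
where $g=(y_1-p^2y_2)(r_1r_2-[2]l_1r_2+l_1l_2)$. Modulo series symmetric in
$y_1,y_2$ we have $y_1-p^2y_2\equiv[2]py_1$. So
\[
(y_1-p^2y_2)r_1r_2\equiv[2]r_2,\qquad
(y_1-p^2y_2)l_1l_2\equiv[2]p\,l_2,\qquad
(y_1-p^2y_2)l_1r_2=r_2-p\,l_1 .
\]
Thus $g\equiv[2]p(l_1+l_2)$ is symmetric, and the double residue vanishes.
\end{proof}

\begin{proposition}\label{prop:same}
The series $\np{Y_a(s)Y_a(t)}$ for $a=0,1$ and the series
\[
P_Y(s,t)=(s-pt)\np{Y_0(s)Y_1(t)-Y_1(s)Y_0(t)}
\]
are regular and symmetric in $s,t$. Moreover, $P_Y(s,t)=(-1)^\partial(st)^k$ at
$s=q^{\pm1}t$.
\end{proposition}

\begin{proof}
The series $N=\np{Y_0(s)Y_0(t)}=\no{Y_0(s)Y_0(t)}$ is regular and symmetric.
Lemma~\ref{lem:one} and \eqref{eq:leibniz} give
\begin{align*}
[N,x_k]_{p^2}&=t^{-1}\np{Y_0(s)Y_1(t)}+ps^{-1}\np{Y_1(s)Y_0(t)},\\
p^2[N,x_{k+1}]_{p^{-2}}&=pt\,\np{Y_0(s)Y_1(t)}+s\,\np{Y_1(s)Y_0(t)},\\
\bigl[[N,x_k]_{p^2},x_k\bigr]&=[2]\,(st)^{-1}\np{Y_1(s)Y_1(t)}.
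\end{align*}
The last line settles the case $a=1$. The first two give
\begin{equation}\label{eq:P}
P_Y(s,t)=st\,[N,x_k]_{p^2}-p^2[N,x_{k+1}]_{p^{-2}},
\end{equation}
which is regular and symmetric.

By symmetry it remains to evaluate $P_Y$ at $s=pt$. Put $v=st$, so that $s^2=pv$
and $t^2=p^{-1}v$. Then \eqref{eq:P} reads
\[
P_Y=\res_y y^k\bigl((y-p^2v)\,X(y)N-(p^2y-v)\,NX(y)\bigr).
\]
By \eqref{eq:YX}, the two terms in the bracket are the two expansions of
$\no{NX(y)}/(y-v)$. Their difference is $\sum_{n\in\mathbb{Z}}v^ny^{-n-1}\no{NX(y)}$,
so $P_Y=v^k\no{NX(v)}$. In this exponential the oscillators cancel, because
$(p^n+p^{-n})/[2n]=1/[n]$. The lattice shifts cancel too, which leaves
\begin{equation}\label{eq:collapse}
\no{NX(v)}=(\ii s\cdot\ii t/v)^{\pm\partial}=(-1)^\partial .\qedhere
\end{equation}
\end{proof}

\subsection{Operators of different types}

\begin{proposition}\label{prop:mixed}
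We have $\np{\psi_a(s')\phi_b(s)}=\np{\phi_b(s)\psi_a(s')}$ for all $a,b$, and these
series are regular. Explicitly, with $E=\no{\psi_0(s')\phi_0(s)}$,
\begin{equation}\label{eq:mixed}
\begin{aligned}
\np{\psi_0\phi_0}&=E,&
\np{\psi_0\phi_1}&=s\,[E,x_0^-]_q,\\
\np{\psi_1\phi_0}&=\frac1{qs'}[E,x_0^+]_q,\qquad&
\np{\psi_1\phi_1}&=\frac{s}{qs'}\Bigl(\bigl[[E,x_0^+]_q,x_0^-\bigr]_q-q^{1-\partial}E\Bigr).
\end{aligned}
\end{equation}
\end{proposition}

\begin{proof}
By \eqref{eq:commute}, the first three formulas hold for either order of the
factors. Put $\hat\phi=[\phi_0,x_0^-]_q$ and $\hat\psi=[\psi_0,x_0^+]_q$. Since
$\psi_0$ lowers $\partial$ by one, \eqref{eq:commute} and \eqref{eq:ef} give
\[
[\hat\psi,x_0^-]=\psi_0[\partial]-q[\partial]\psi_0
=\bigl([\partial+1]-q[\partial]\bigr)\psi_0=q^{-\partial}\psi_0 .
\]
Since $\phi_0$ raises $\partial$ by one, \eqref{eq:leibniz} now gives
\[
[\hat\psi\phi_0,x_0^-]_q=\hat\psi\hat\phi+q^{1-\partial}\psi_0\phi_0,\qquad
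[\phi_0\hat\psi,x_0^-]_q=\hat\phi\hat\psi+q^{1-\partial}\phi_0\psi_0 .
\]
Dividing by the contractions, we get the fourth formula for either order.
\end{proof}

\section{Realization of the two deformed Virasoro algebras}\label{sec:vir}

Let $q_1q_2q_3=1$ and $q_3=q^2$. Fix $q_1^{1/2}$ and put
\[
\tau=q^{1/2}q_1^{1/2},\qquad \kappa=q(1-q_1)(1-q_2),\qquad
f(x)=\exp\Bigl(\sum_{n>0}\frac{(1-q_1^n)(1-q_2^n)}{1+q_3^{-n}}\frac{x^n}{n}\Bigr).
\]
Comparing logarithms with \eqref{eq:beta}, we see that
\begin{equation}\label{eq:f}
f(x)=\frac{\beta(\tau^2x)\,\beta(\tau^{-2}x)}{\beta(qx)\,\beta(q^{-1}x)} .
\end{equation}

\subsection{The algebras and their currents}

\begin{definition}
Let $r$ run over $\mathbb{Z}$ (respectively, over $\frac12+\mathbb{Z}$). The
\emph{deformed Virasoro algebra} (respectively, the \emph{twisted} one) is generated
by the modes of $T(z)=\sum_rT_rz^{-r}$, subject to
\begin{equation}\label{eq:vir}
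f(w/z)T(z)T(w)-f(z/w)T(w)T(z)
=-\frac{(1-q_1)(1-q_2)}{1-q_3^{-1}}\sum_r(q_3^{-r}-q_3^{r})(w/z)^r .
\end{equation}
Here $q_3^r=q^{2r}$, so the right-hand side is $\kappa\sum_r[2r](w/z)^r$.
\end{definition}

Write $C=q^{3/2}(q_1^{1/2}-q_1^{-1/2})/\beta(q/q_1)$.

\begin{theorem}[{\cite[Theorem 3]{BG20}}]\label{th:plain}
For every $u\neq0$ and $j\in\mathbb{Z}$, the deformed Virasoro algebra acts on $V_j$ by
\[
T(z)=Cz^{1/2}\bigl(u\,\Psi^*_+(qq_1z)\Phi_+(z)+u^{-1}\Psi^*_-(qq_1z)\Phi_-(z)\bigr).
\]
\end{theorem}

\begin{theorem}[{\cite[Theorem 4]{BG20}}]\label{th:twisted}
For $i=0,1$, the twisted deformed Virasoro algebra acts on $V(\Lambda_i)$ by
\[
T(z)=\ii\,C\bigl(z\,\Psi^*_-(qq_1z)\Phi_+(z)+\Psi^*_+(qq_1z)\Phi_-(z)\bigr).
\]
\end{theorem}

These formulas involve infinite sums of operators, so we first put them in finite
form. Proposition~\ref{prop:mixed} allows us to define
\[
L_{ab}(s)=\np{\psi_a(s')\phi_b(s)}\Big|_{s'=\tau s},
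\qquad\text{and then}\qquad
\psi_a(\tau s)\phi_b(s)=\frac{L_{ab}(s)}{\ii\tau s\,\beta(\tau^{-2})} .
\]
For $|q|<1<|q_1|$ the series $1/\beta(\tau^{-2})$ converges. For other $q_1$ one uses
the continuation $\beta(x)=(qx;q^4)_\infty/(q^3x;q^4)_\infty$. By \eqref{eq:beta} we
have $\beta(q/q_1)\beta(\tau^{-2})=1-q_1^{-1}$, so the infinite products cancel. By
\eqref{eq:dict}, the currents of the two theorems are
\begin{align}
T(z)&=-\ii q^{-1/2}\bigl(u^{-1}L_{00}(s)+uq\tau\,L_{11}(s)\bigr),\label{eq:T1}\\
T(z)&=q^{-2}L_{01}(s)+q^2\tau\,L_{10}(s),\label{eq:T2}
\end{align}
where $s=q^{3/2}z^{1/2}$.

\begin{remark}
Formulas \eqref{eq:T1} and \eqref{eq:T2} make sense for all $q_1\neq0$ and all $q$
other than roots of unity, and we prove the theorems in this generality. Another
choice of branches in the zero modes or in the prefactors multiplies $T(z)$ by a sign
on each $V(\Lambda_i)$, which does not affect \eqref{eq:vir}.
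\end{remark}

\subsection{The determinant identity}

Define
\[
D(s,t)=f(t^2/s^2)\bigl(L_{00}(s)L_{11}(t)+L_{11}(s)L_{00}(t)
-L_{01}(s)L_{10}(t)-L_{10}(s)L_{01}(t)\bigr).
\]

\begin{proposition}\label{prop:det}
For all $a,b$ the series $f(t^2/s^2)L_{ab}(s)L_{ab}(t)$ is symmetric in $s,t$, and
\begin{equation}\label{eq:det}
-\tau\bigl(D(s,t)-D(t,s)\bigr)=\kappa\sum_{n\in\mathbb{Z}}[n]\,(t/s)^n .
\end{equation}
\end{proposition}

\begin{proof}
The product $\np{\psi_a(s')\phi_b(s)\psi_c(t')\phi_d(t)}$ equals
$\np{\psi_a(s')\phi_b(s)}\np{\psi_c(t')\phi_d(t)}$ divided by four contractions. Up to
a monomial, its matrix elements are series in $t/s$ whose coefficients are Laurent
polynomials in $s'/s$ and $t'/t$. So we may put $s'=\tau s$, $t'=\tau t$. By
\eqref{eq:YY} and \eqref{eq:f}, the four contractions then multiply to $1/f(t^2/s^2)$.
Exchanging the two middle factors by Proposition~\ref{prop:mixed}, we obtain
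\begin{equation}\label{eq:LL}
f(t^2/s^2)L_{ab}(s)L_{cd}(t)
=\np{\psi_a(s')\psi_c(t')\phi_b(s)\phi_d(t)}\Big|_{s'=\tau s,\ t'=\tau t}.
\end{equation}
For $(c,d)=(a,b)$ this is symmetric by Proposition~\ref{prop:same}, which proves the
first claim.

For the second, consider
\begin{equation}\label{eq:H}
\begin{aligned}
H&=(s'-q^{-1}t')(s-qt)\,
\np{\bigl(\psi_0(s')\psi_1(t')-\psi_1(s')\psi_0(t')\bigr)
    \bigl(\phi_0(s)\phi_1(t)-\phi_1(s)\phi_0(t)\bigr)}\\
 &=\rho\;P_\psi(s',t')\,P_\phi(s,t),
\end{aligned}
\end{equation}
where $\rho$ is the inverse of the four contractions between $\psi$ and $\phi$:
\[
\rho=(s't')^2\,\beta(s^2/s'^2)\,\beta(t^2/t'^2)\,\beta(s^2/t'^2)\,\beta(t^2/s'^2).
\]
Let $h(s,t)$ be the value of $H$ at $s'=\tau s$, $t'=\tau t$. Opening the brackets and
using \eqref{eq:LL}, we get
\begin{equation}\label{eq:h}
h(s,t)=\tau\,(s-qt)(s-q^{-1}t)\,D(s,t).
\end{equation}

By Proposition~\ref{prop:same}, $H$ is symmetric in $s,t$ and in $s',t'$. These
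symmetries and Proposition~\ref{prop:mixed} let us move any of the four variables to
the last place. So in each matrix element the exponents of all variables are bounded
below. The total degree is fixed, hence $H$ is regular. It follows that $h$ is regular
and symmetric, and that $H$ may be specialized in any order.

Put $s=qt$, $s'=qt'$ first. This can be done in each factor of $\rho P_\psi P_\phi$,
because up to a monomial we are dealing with series in $t/t'$ whose coefficients are
Laurent polynomials in $s/t$ and $s'/t'$. Proposition~\ref{prop:same} gives
$P_\psi P_\phi=(s't')^{-1}$. With $x=t^2/t'^2$, formula \eqref{eq:beta} then gives
\[
H=s't'\,\beta(x)^2\beta(q^2x)\beta(q^{-2}x)=s't'(1-qx)(1-q^{-1}x).
\]
Now put $t'=\tau t$, so that $x=1/(qq_1)$. We find that at $s=qt$
\[
h(s,t)=qq_1(1-q_1^{-1})(1-q_2)\,st=-\kappa\,st .
\]
Thus the regular symmetric series $h+\kappa st$ vanishes at $s=qt$, and by symmetry at
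$s=q^{-1}t$. It is therefore $(s-qt)(s-q^{-1}t)$ times a regular symmetric series
$S(s,t)$. The matrix elements of $D$ are Laurent series in $t/s$, so we may divide in
\eqref{eq:h}:
\[
-\tau D(s,t)=\frac{\kappa\,st}{(s-qt)(s-q^{-1}t)}-S(s,t)
=\kappa\sum_{n>0}[n]\,(t/s)^n-S(s,t).
\]
Subtracting the same equality with $s$ and $t$ exchanged gives \eqref{eq:det}.
\end{proof}

\begin{proof}[Proof of Theorems \ref{th:plain} and \ref{th:twisted}]
At $s'=\tau s$ the exponential $E$ has zero-mode factor $\tau^{-\partial}$, so it is
even in $s$ and preserves each $V_j$. By \eqref{eq:mixed}, $L_{00}$ and $L_{11}$ are
even in $s$ and preserve each $V_j$, while $L_{01}$ and $L_{10}$ are odd in $s$ and
preserve each $V(\Lambda_i)$. So the currents \eqref{eq:T1} and \eqref{eq:T2} have the
required modes and act on the required spaces.

Substitute either current into the left-hand side of \eqref{eq:vir}, with
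$t=q^{3/2}w^{1/2}$. By the first claim of Proposition~\ref{prop:det}, only the cross
terms remain. The product of the two coefficients is $-\tau$ in \eqref{eq:T1} and
$\tau$ in \eqref{eq:T2}. Hence for \eqref{eq:T1} we get the part of
$-\tau\bigl(D(s,t)-D(t,s)\bigr)$ that is even in $t$, and for \eqref{eq:T2} we get the
part that is odd in $t$. By \eqref{eq:det} these parts are $\kappa\sum_r[2r](w/z)^r$
with $r\in\mathbb{Z}$ and with $r\in\frac12+\mathbb{Z}$, respectively. This is
\eqref{eq:vir}.
\end{proof}

\begin{thebibliography}{SKAO96}

\bibitem[BG20]{BG20}
M.~Bershtein and R.~Gonin.
\newblock Twisted and non-twisted deformed Virasoro algebra via vertex operators of
$\qsl$.
\newblock \texttt{arXiv:2003.12472}, 2020.

\bibitem[BG21]{BG21}
M.~Bershtein and R.~Gonin.
\newblock Twisted Fock module of toroidal algebra via DAHA and vertex operators.
\newblock \texttt{arXiv:2109.12598}, 2021.

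\bibitem[FIJ$^+$95]{FIJKMY}
O.~Foda, K.~Iohara, M.~Jimbo, R.~Kedem, T.~Miwa, and H.~Yan.
\newblock Notes on highest weight modules of the elliptic algebra
$\mathcal{A}_{q,p}(\widehat{sl}_2)$.
\newblock {\em Progr. Theoret. Phys. Suppl.}, 118:1--34, 1995.
\newblock \texttt{arXiv:hep-th/9405058}.

\bibitem[FJ88]{FJ}
I.~Frenkel and N.~Jing.
\newblock Vertex representations of quantum affine algebras.
\newblock {\em Proc. Nat. Acad. Sci. U.S.A.}, 85:9373--9377, 1988.

\bibitem[JM95]{JM}
M.~Jimbo and T.~Miwa.
\newblock {\em Algebraic analysis of solvable lattice models}.
\newblock CBMS Regional Conference Series in Mathematics 85, AMS, 1995.

\bibitem[JS98]{JS}
M.~Jimbo and J.~Shiraishi.
\newblock A coset-type construction for the deformed Virasoro algebra.
\newblock {\em Lett. Math. Phys.}, 43:173--185, 1998.
\newblock \texttt{arXiv:q-alg/9709037} (with errata).

\bibitem[Mik94]{Miki}
K.~Miki.
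\newblock Creation/annihilation operators and form factors of the XXZ model.
\newblock {\em Phys. Lett. A}, 186:217--224, 1994.

\bibitem[Shi04]{Sh}
J.~Shiraishi.
\newblock Free field constructions for the elliptic algebra
$\mathcal{A}_{q,p}(\widehat{sl}_2)$ and Baxter's eight-vertex model.
\newblock {\em Internat. J. Modern Phys. A}, 19(suppl.):363--380, 2004.
\newblock \texttt{arXiv:math/0302097}.

\bibitem[SKAO96]{SKAO}
J.~Shiraishi, H.~Kubo, H.~Awata, and S.~Odake.
\newblock A quantum deformation of the Virasoro algebra and the Macdonald symmetric
functions.
\newblock {\em Lett. Math. Phys.}, 38:33--51, 1996.
\newblock \texttt{arXiv:q-alg/9507034}.

\end{thebibliography}
\end{document}
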